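\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hr}{H^1_{\rho_*}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{The spectrum of the linearized porous medium operator:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seis' theorem on the linearization of the confined porous medium equation at the Barenblatt profile. It yields self-adjointness on the original domain, the whole spectrum and all eigenfunctions, in every dimension and for every exponent $m>1$. A two-term recursion produces a basis of the polynomials that consists of eigenfunctions. Apart from the constants, all of them have eigenvalue at least one. Together with a dilation argument, this bound identifies the underlying weighted Sobolev space with a sequence space on which the operator is diagonal. The proof needs no Hardy--Poincar\'e inequality, no compactness argument and no analysis of singular ordinary differential equations.
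\end{abstract}

\section{Introduction}

This note concerns the linear operator that governs the long-time behavior of the porous medium equation
\begin{equation}\label{pme}
\partial_t\rho-\Delta(\rho^m)=0\quad\mbox{in }\R^N,
\end{equation}
where $N\ge1$ and $m>1$. Nonnegative solutions of finite mass approach a self-similar solution with compact support, the Barenblatt solution, see {\sc V\'azquez} \cite{Vazquez}. The corrections to this limit decay at rates that are read off from the spectrum of the linearized equation.

\medskip

In one dimension, the higher order asymptotics were established by {\sc Angenent} \cite{Angenent}. For fast diffusion, $m<1$, the spectrum was found by {\sc Denzler \& McCann} \cite{DM}. The result for $m>1$ and arbitrary $N$, stated as Theorem \ref{T1} below, is due to {\sc Seis} \cite{Seis}. It was subsequently applied to fourth order equations \cite{MS} and to the construction of invariant manifolds \cite{Seis2}.

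The proof in \cite{Seis} has two parts. The first is an elliptic theory in a weighted Sobolev space, comprising a density lemma, a Hardy--Poincar\'e inequality, a Rellich lemma and the solution of a degenerate Poisson problem. It shows that the operator is self-adjoint with compact resolvent. (A compact embedding is also the source of discreteness in the later discussion by {\sc Kienzler, Koch \& V\'azquez} \cite[Sec.\ 8.6]{KKV}.) The second part separates variables, finds all solutions of the radial equations, and discards the non-polynomial ones by their behavior at the singular points. This requires the connection formulas for hypergeometric functions, including the logarithmic cases.

\medskip

The polynomials that survive are the classical orthogonal polynomials on the ball, see {\sc Dunkl \& Xu} \cite[Prop.\ 5.2.1]{DX}. The orthogonality of their gradients was proved by {\sc P\'erez, Pi\~nar \& Xu} \cite[Sec.\ 3]{PPX}, who use the same differential operator; see also {\sc Figueroa} \cite{Figueroa}. For $N=3$ and $m=2$, the eigenvalues are the squared frequencies of a trapped Bose gas computed by {\sc Stringari} \cite{Stringari}. It is also a familiar principle that a symmetric operator which preserves the polynomials of each degree is diagonalized in $L^2$ by orthogonal polynomials, see {\sc Bakry, Orevkov \& Zani} \cite{BOZ} or {\sc Colin de Verdi\`ere \& Vidal} \cite[Sec.\ 3.1]{CV}. Recently, {\sc Zhang} \cite{Zhang} used the completeness of Jacobi polynomials to find the spectrum of a linearized $p$-Laplacian. We thus claim no novelty for the algebra in Subsection \ref{S:poly}, which we include in full because it is brief.

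\medskip

Seis' theorem, however, is not set in $L^2$. It is set in a space of functions of which only the gradient is controlled, and it concerns a domain that is specified by a boundary condition. To transfer the $L^2$ theory to this setting, one would ordinarily first embed that space into a weighted $L^2$ space, which is the Hardy--Poincar\'e inequality. Our contribution is to reverse the order. We compute the eigenvalues on polynomials first. Those of the non-constant eigenfunctions are at least one, so every eigenfunction series that converges in the Sobolev norm converges in $L^2$ as well. The boundary condition can then be checked coefficient by coefficient. The only property of the weighted space left to prove is the density of polynomials, and this takes one paragraph. The Hardy--Poincar\'e inequality, the Rellich lemma, the variational solution of the Poisson problem and the study of singular solutions all drop out of the proof.

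Two further ideas are borrowed. Approximation by dilation is standard and also appears in the density lemma of \cite{Seis}. The correspondence between the Sobolev and the $L^2$ realization of the operator is described for fast diffusion by {\sc Denzler, Koch \& McCann} \cite{DKM}, is used in \cite[Sec.\ 6]{Seis2}, and belongs in abstract form to the left-definite theory of {\sc Littlejohn \& Wellman} \cite{LW}. No result from any of the works mentioned so far enters our proof.

\subsection{Rescaling}

Let $\alpha=(N(m-1)+2)^{-1}$ and $\beta>0$. The substitution
\[
\rho(t,x)=(\alpha\beta^2)^{\frac1{m-1}}\,t^{-N\alpha}\,\hat\rho\Big(\alpha\ln t,\frac{x}{\beta t^\alpha}\Big)
\]
leads, once the hats are omitted, from \eqref{pme} to the confined equation
\begin{equation}\label{conf}
\partial_t\rho=\nabla\cdot\Big(\rho\,\nabla\Big(\frac m{m-1}\rho^{m-1}+\frac12|x|^2\Big)\Big).
\end{equation}
If $\beta$ is adapted to the total mass, the Barenblatt solution becomes the stationary profile
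\begin{equation}\label{profile}
\rho_*(x)=\Big(\frac{m-1}{2m}\,(1-|x|^2)_+\Big)^{\frac1{m-1}}.
\end{equation}
It is smooth and positive in the open unit ball $B_1$, decreases with $|x|$, and vanishes on $\partial B_1$.

\subsection{Linearization}

In {\sc Otto}'s gradient flow picture \cite{Otto}, a perturbation of $\rho_*$ is written as $-\nabla\cdot(\rho_*\nabla\psi)$ and has squared length $\int\rho_*|\nabla\psi|^2\,dx$. In terms of the potential $\psi$, the formal linearization of \eqref{conf} is $\partial_t\psi+\Ha\psi=0$, with the {\em displacement Hessian}
\begin{equation}\label{H}
\Ha\psi=-m\rho_*^{m-2}\,\nabla\cdot(\rho_*\nabla\psi)
=-\frac{m-1}2(1-|x|^2)\Delta\psi+x\cdot\nabla\psi\quad\mbox{in }B_1.
\end{equation}
This derivation serves only as motivation. In what follows, \eqref{profile} and \eqref{H} are definitions.

\section{Rigorous part}

We work in the setting of \cite{Seis}. Functions are real-valued, and integrals extend over $B_1$. We put $w=\frac1m\rho_*^{2-m}$ and
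\[
\la\xi,\psi\ra=\int\rho_*\nabla\xi\cdot\nabla\psi\,dx,\qquad
(\xi,\psi)=\int w\,\xi\psi\,dx .
\]
The weight $w$ is a multiple of $(1-|x|^2)^{\frac1{m-1}-1}$ and is therefore integrable. The space $\Hr$ consists of the weakly differentiable functions $\psi\in L^1_{\loc}(B_1)$ with $\|\psi\|^2:=\la\psi,\psi\ra<\infty$, taken modulo constants. The domain of the displacement Hessian is
\[
\D(\Ha)=\left\{\psi\in H^3_{\loc}(B_1)\cap\Hr:\ \Ha\psi\in\Hr,\ \ \rho_*\nabla\psi\cdot\nu=0\mbox{ on }\partial B_1\right\}.
\]
By definition, the boundary condition says that $\int\rho_*\nabla\xi\cdot\nabla\psi\,dx=-\int\xi\,\nabla\cdot(\rho_*\nabla\psi)\,dx$ for every function $\xi$ of class $\Hr$. In our notation, it reads
\begin{equation}\label{bc}
\la\xi,\psi\ra=(\xi,\Ha\psi)\quad\mbox{for all }\xi\in\Hr .
\end{equation}
Proposition \ref{P2} will show that $\Hr$ is complete and that the integral on the right converges whenever $\xi,\Ha\psi\in\Hr$. Neither fact is assumed.

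\subsection{Main results}

The index $\ell$ ranges over $\N_0$ if $N\ge2$ and over $\{0,1\}$ if $N=1$. For $N\ge2$, let $Y_{\ell1},\dots,Y_{\ell N_\ell}$ be an orthogonal basis of the spherical harmonics of degree $\ell$, that is, of the eigenspace of $-\Delta_{\Sp^{N-1}}$ for the eigenvalue $\ell(\ell+N-2)$. Its dimension is $N_0=1$ for $\ell=0$ and
\[
N_\ell=\frac{(N+\ell-3)!\,(N+2\ell-2)}{\ell!\,(N-2)!}\quad\mbox{for }\ell\ge1.
\]
For $N=1$, let $N_\ell=1$ and $Y_{\ell1}(\pm1)=(\pm1)^\ell$. For $k\in\N_0$ and $c>0$, the hypergeometric function is the polynomial
\[
F(-k,b;c;z)=\sum_{j=0}^k\frac{(-k)_j(b)_j}{(c)_j\,j!}\,z^j,
\]
where $(s)_0=1$ and $(s)_j=s(s+1)\cdots(s+j-1)$.

\begin{theorem}[Seis \cite{Seis}]\label{T1}
Let $N\ge1$ and $m>1$. Then $\Ha$, with domain $\D(\Ha)$, is a self-adjoint operator in $\Hr$. It has purely discrete spectrum, formed by the eigenvalues
\[
\lambda_{\ell k}=\ell+2k+2k\Big(k+\ell+\frac N2-1\Big)(m-1),\qquad k\in\N_0,\quad(\ell,k)\ne(0,0).
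\]
For these indices and $1\le n\le N_\ell$, the polynomials
\[
\psi_{\ell nk}(x)=F\Big(-k,\frac1{m-1}+\ell+\frac N2-1+k;\ell+\frac N2;|x|^2\Big)\,Y_{\ell n}\Big(\frac x{|x|}\Big)|x|^\ell
\]
are an orthogonal basis of $\Hr$. The eigenspace of an eigenvalue $\lambda$ is spanned by the $\psi_{\ell nk}$ with $\lambda_{\ell k}=\lambda$. Moreover, $\Ha$ is the closure of its restriction to $C^\infty(\bar B_1)$.
\end{theorem}

Besides elementary real analysis and Hilbert space theory, we use three textbook facts. None of them involves a degenerate weight.
\begin{itemize}
\item[(A)] {\em Spherical harmonics} \cite[Ch.\ IV, \S2]{SW}. The $Y_{\ell n}$ are mutually orthogonal on $\Sp^{N-1}$. Each $h_{\ell n}(x)=|x|^\ell Y_{\ell n}(x/|x|)$ is a harmonic polynomial, homogeneous of degree $\ell$, and the products $|x|^{2j}h_{\ell n}$, $j\in\N_0$, span all polynomials. (For $N=1$, the sphere is $\{\pm1\}$ with the counting measure, and these products are the monomials.)
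\item[(B)] {\em Weierstrass' theorem} \cite[Ch.\ 15]{Treves}. A function that is smooth in a neighborhood of $\bar B_1$ is a limit of polynomials in $C^1(\bar B_1)$.
\item[(C)] {\em Interior regularity} \cite[Sec.\ 6.3.1, Theorem 2]{Evans}. If $a\in C^\infty(B_1)$ is positive and both $\psi$ and the distribution $\nabla\cdot(a\nabla\psi)$ belong to $H^1_{\loc}(B_1)$, then $\psi\in H^3_{\loc}(B_1)$.
\end{itemize}

In Subsection \ref{S:poly}, we diagonalize $\Ha$ on polynomials (Proposition \ref{P1}). In Subsection \ref{S:sa}, we describe $\Hr$ and $\D(\Ha)$ by expansions in these polynomials (Propositions \ref{P2} and \ref{P3}) and read off the theorem. The density of polynomials (Lemma \ref{L1}) is proved in the appendix.

\subsection{The eigenvalue problem for polynomials}\label{S:poly}

Here $\Ha$ is just the differential expression \eqref{H}, and we admit the index $(\ell,k)=(0,0)$, which gives a constant function and $\lambda_{00}=0$. Integrating by parts in $B_r$ and letting $r\uparrow1$, we find
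\begin{equation}\label{green}
\la p,q\ra=(p,\Ha q)\quad\mbox{for all }p,q\in C^\infty(\bar B_1),
\end{equation}
because $\rho_*$ vanishes on $\partial B_1$, $\Ha q$ is bounded and $w$ is integrable.

\begin{proposition}[Polynomial eigenfunctions]\label{P1}
The $\psi_{\ell nk}$ satisfy $\Ha\psi_{\ell nk}=\lambda_{\ell k}\psi_{\ell nk}$. They are mutually orthogonal with respect to $(\cdot,\cdot)$ and span all polynomials.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P1}]
Fix $\ell$, $n$ and $k$, and write
\[
p_j=|x|^{2j}h_{\ell n},\qquad p_{-1}=0,\qquad c=\ell+\frac N2,\qquad b=\frac1{m-1}+c-1+k.
\]
Since $h_{\ell n}$ is harmonic and homogeneous, we have $x\cdot\nabla p_j=(\ell+2j)p_j$ and $\Delta p_j=4j(j+c-1)p_{j-1}$. The second formula in \eqref{H} and the definition of $\lambda_{\ell j}$ therefore give
\begin{align}
\Ha p_j&=\lambda_{\ell j}\,p_j-2(m-1)\,j(j+c-1)\,p_{j-1},\nonumber\\
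\lambda_{\ell j}-\lambda_{\ell k}&=2(m-1)(j-k)(j+b).\label{diff}
\end{align}
Now $\psi_{\ell nk}=\sum_{j=0}^k\gamma_jp_j$ with $\gamma_j=\frac{(-k)_j(b)_j}{(c)_j\,j!}$, and $\gamma_{k+1}=0$. Hence
\[
(\Ha-\lambda_{\ell k})\psi_{\ell nk}
=2(m-1)\sum_{j=0}^k\Big[(j-k)(j+b)\,\gamma_j-(j+1)(j+c)\,\gamma_{j+1}\Big]p_j,
\]
and each bracket vanishes by the formula for $\gamma_j$.

If $j\ne k$, then $j+k\ge1$, so that $j+b>0$ and $\lambda_{\ell j}\ne\lambda_{\ell k}$ by \eqref{diff}. As the left-hand side of \eqref{green} is symmetric, this forces $(\psi_{\ell nj},\psi_{\ell nk})=0$. Functions with different pairs $(\ell,n)$ are orthogonal by (A), because $w$ is radial. Finally, $\psi_{\ell n0},\dots,\psi_{\ell nk}$ are $k+1$ nonzero orthogonal elements of the span of $p_0,\dots,p_k$, and so they form a basis of it. By (A), the $\psi_{\ell nk}$ span all polynomials.
\end{proof}

\subsection{Self-adjointness of $\Ha$ and completeness of the eigenfunctions}\label{S:sa}

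We arrange the $\psi_{\ell nk}$ with $(\ell,k)\ne(0,0)$ in a sequence $e_1,e_2,\dots$, normalized with respect to $(\cdot,\cdot)$, and call their eigenvalues $\lambda_1,\lambda_2,\dots$. Proposition \ref{P1} and \eqref{green} yield
\begin{equation}\label{ortho}
(e_j,1)=0,\qquad(e_i,e_j)=\delta_{ij},\qquad\la e_i,e_j\ra=\lambda_j\delta_{ij}.
\end{equation}
From $\lambda_{\ell k}\ge\ell+2k$ we see that $\lambda_j\ge1$ and $\lambda_j\to\infty$.

\medskip

The first of the following two results describes the space, and the second one the operator.

\begin{proposition}[Expansion in $\Hr$]\label{P2}
If $\sum_j\lambda_ja_j^2<\infty$, then $\sum_ja_je_j$ converges to the same function in $L^2(w\,dx)$ and in $\Hr$. Up to an additive constant, every $\psi\in\Hr$ is such a sum. In particular, $\psi\in L^2(w\,dx)$, its coefficients are $a_j=(\psi,e_j)$, and
\begin{equation}\label{parseval}
\la\xi,\psi\ra=\sum_j\lambda_j\,(\xi,e_j)(\psi,e_j)\quad\mbox{for all }\xi,\psi\in\Hr .
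\end{equation}
\end{proposition}

\begin{proposition}[Diagonal form of $\Ha$]\label{P3}
A function $\psi\in\Hr$ lies in $\D(\Ha)$ if and only if $\sum_j\lambda_j^3(\psi,e_j)^2<\infty$. In this case, $\Ha\psi=\sum_j\lambda_j(\psi,e_j)\,e_j$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $X$ be the Hilbert space of sequences $a$ with $\|a\|_X^2=\sum_j\lambda_ja_j^2<\infty$, and let $a\in X$. By \eqref{ortho}, the series $\sum_ja_j\nabla e_j$ converges in $L^2(\rho_*\,dx)$. Since $\lambda_j\ge1$, the series $Ta=\sum_ja_je_j$ converges in $L^2(w\,dx)$. Both weights have positive lower bounds on compact subsets of $B_1$, so both series converge in $L^2_{\loc}(B_1)$, and the first is the weak gradient of the second. Thus $Ta\in\Hr$, its series converges in $\Hr$, and $\|Ta\|=\|a\|_X$.

As $X$ is complete, the linear isometry $T:X\to\Hr$ has closed range. By Proposition \ref{P1}, the range contains all polynomials modulo constants, and these are dense by Lemma \ref{L1} in the appendix. Hence $T$ is onto. If $\psi-Ta$ is constant, then $\psi\in L^2(w\,dx)$ because $w$ is integrable, and \eqref{ortho} gives $(\psi,e_j)=a_j$. Identity \eqref{parseval} says that $T$ preserves inner products.
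\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $\psi\in\D(\Ha)$. Taking $\xi=e_j$ in \eqref{bc} and \eqref{parseval}, we obtain
\begin{equation}\label{coeff}
(\Ha\psi,e_j)=\la\psi,e_j\ra=\lambda_j(\psi,e_j).
\end{equation}
Since $\Ha\psi\in\Hr$, it follows from \eqref{parseval} that $\sum_j\lambda_j^3(\psi,e_j)^2=\|\Ha\psi\|^2<\infty$.

Conversely, suppose that this sum is finite. By Proposition \ref{P2}, the series $u=\sum_j\lambda_j(\psi,e_j)e_j$ converges in $L^2(w\,dx)$ to a function in $\Hr$. Every $\xi\in\Hr$ lies in $L^2(w\,dx)$, and so
\begin{equation}\label{weak}
(\xi,u)=\sum_j\lambda_j\,(\xi,e_j)(\psi,e_j)=\la\xi,\psi\ra .
\end{equation}
With $\xi\in C_c^\infty(B_1)$, this shows that $-\nabla\cdot(\rho_*\nabla\psi)=wu$ in the sense of distributions. Both $\psi$ and $wu$ are in $H^1_{\loc}(B_1)$, so (C) gives $\psi\in H^3_{\loc}(B_1)$, and $\Ha\psi=u\in\Hr$. Now \eqref{weak} is exactly the boundary condition \eqref{bc}. Hence $\psi\in\D(\Ha)$.
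\end{proof}

It remains to collect the consequences.

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P2}, $\Hr$ is a Hilbert space with orthonormal basis $\{\lambda_j^{-1/2}e_j\}$. By Proposition \ref{P3}, $\Ha$ acts in this basis as multiplication by the real sequence $(\lambda_j)$ on its maximal domain. It is therefore self-adjoint, and the kernel of $\Ha-\lambda$ is spanned by the finitely many $e_j$ with $\lambda_j=\lambda$. If $\lambda$ is none of the $\lambda_j$, then $\Ha-\lambda$ is inverted by multiplication with the null sequence $(\lambda_j-\lambda)^{-1}$, which is a bounded and even compact operator. So the spectrum is $\{\lambda_j:j\ge1\}$, and it is purely discrete.

For the last assertion, let $\psi\in C^\infty(\bar B_1)$. Then $\Ha\psi\in\Hr$, and \eqref{coeff} holds by \eqref{green}. As before, $\sum_j\lambda_j^3(\psi,e_j)^2<\infty$, and thus $C^\infty(\bar B_1)\subset\D(\Ha)$. On the other hand, by Proposition \ref{P3}, each element of $\D(\Ha)$ is the limit in the graph norm of the partial sums of its expansion, and these are polynomials.
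\end{proof}

\begin{remark}
The embedding on which the proof in \cite{Seis} rests is a by-product of Proposition \ref{P2}, and it comes with its best constant:
\[
\inf_{c\in\R}\int\rho_*^{2-m}(\psi-c)^2\,dx=m\sum_j(\psi,e_j)^2\le m\int\rho_*|\nabla\psi|^2\,dx .
\]
Equality holds precisely for affine $\psi$, since $\lambda_{\ell k}=1$ only for $(\ell,k)=(1,0)$. The embedding is compact because $\lambda_j\to\infty$.
\end{remark}

\section*{Appendix: Polynomial approximation in $\Hr$}

The following lemma is independent of the rest of the paper. It uses only that $\rho_*$ is positive and continuous in $B_1$ and decreases with $|x|$.

\begin{lemma}[Density of polynomials]\label{L1}
For every $\psi\in\Hr$ and $\varepsilon>0$, there is a polynomial $p$ with $\|\psi-p\|<\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
Extend $g=\sqrt{\rho_*}\,\nabla\psi$ by zero to a square integrable vector field on $\R^N$. For $0<t<1$, set
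\[
\psi_t(x)=\psi(tx),\qquad g_t(x)=t\,g(tx),\qquad\theta_t(x)=\sqrt{\rho_*(x)/\rho_*(tx)} .
\]
In $B_1$ we have $\sqrt{\rho_*}\,\nabla\psi_t=\theta_tg_t$ and $0\le\theta_t\le1$, and $\theta_t\to1$ pointwise as $t\uparrow1$. Consequently,
\[
\|\psi_t-\psi\|\le\|g_t-g\|_{L^2(B_1)}+\|(1-\theta_t)g\|_{L^2(B_1)}\longrightarrow0\quad\mbox{as }t\uparrow1,
\]
by the continuity of dilations in $L^2(\R^N)$ and dominated convergence.

It thus suffices to approximate $\psi_t$ for fixed $t$. This function is defined on the larger ball $B_{1/t}$, where its gradient is locally square integrable. Its mollifications are therefore smooth near $\bar B_1$, and their gradients converge to $\nabla\psi_t$ in $L^2(B_1)$. By (B), there are polynomials whose gradients do the same. As $\rho_*$ is bounded, these polynomials converge to $\psi_t$ in $\Hr$.
\end{proof}

\end{document}
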